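\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{Products of generators in the Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Krivine--Stengle \cite{K} \cite{St} and Schm\"udgen
\cite{S1} certify positivity on a set $\{g_1\ge 0,\dots,g_s\ge 0\}$
using all $2^s$ products of the $g_i$. Each product costs one block
in the corresponding semidefinite program, so one wants to know
which of them are needed. Jacobi and Prestel \cite{JP} showed that
$2^{s-1}+1$ products are enough in the compact case. We determine
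exactly which sets of products suffice for all systems of $s$
inequalities. The answer is the same for both theorems, and is a
combinatorial condition on subsets of $\F_2^s$. It follows that the
bound of Jacobi and Prestel is optimal if and only if $s\le 6$, and
that the optimal number is $(c+o(1))2^s$ for a computable constant
$c$ with $\frac38<c<\frac12$. For each $s$ the worst case is attained
by a single linear polynomial on a single compact set, with no
restriction on the degrees in the certificate.
\end{abstract}

\maketitle

Section 1 introduces thick subsets of an affine space over $\F_2$.
A set $E\subseteq \F_2^s$ of exponents is called admissible if it is
thick in every non-zero coordinate subspace.

In Section 2 we show that the products $g_1^{e_1}\cdots g_s^{e_s}$,
$e\in E$, are sufficient whenever $E$ is admissible. This is done
for the Krivine--Stengle Positivstellensatz, for Schm\"udgen's
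Positivstellensatz and for Schm\"udgen's fibre theorem; see Theorems
\ref{stengle} and \ref{compact} and Corollary \ref{fibre}.

The converse is proved in Section 3, and this gives the
characterization; see Theorem \ref{main}. We also construct one
system in $2s$ variables on which every non-admissible set fails;
see Theorem \ref{universal}. So, in the worst case, nothing is
gained by adapting the choice of products to the polynomials.

In Section 4 we study the least number $N(s)$ of products that
suffice. We prove that $N(s)=2^{s-1}+1$ for $s\le 6$, that
$\frac38\, 2^s<N(s)\le 2^{s-1}$ for $s\ge 7$, and that $N(s)/2^s$
converges to a limit smaller than $\frac12$; see Theorem
\ref{count}. We know of no earlier improvement of the bound in
\cite{JP}, and of no earlier lower bound of order $2^s$.

Section 5 is an appendix. It contains a short proof of a known fact
about Boolean functions in at most six variables, which is used in
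Section 4.

\section{Thick Sets}

Let $C$ be an affine space over $\F_2$ of finite dimension $d\ge 1$.
A \textit{cut} of $C$ is a partition of $C$ into two parallel affine
hyperplanes, called the \textit{halves} of the cut. We define by
recursion on $d$ what it means for a set $E$ to be \textit{thick} in
$C$:
\begin{enumerate}
\item If $d=1$, then $E$ is thick in $C$ if it contains both points
of $C$.
\item If $d\ge 2$, then $E$ is thick in $C$ if, for every cut of
$C$, it is thick in at least one of the two halves.
\end{enumerate}
This depends only on $E\cap C$ and is invariant under affine
isomorphisms. It can be read as a search problem: $E$ fails to be
thick exactly when an unknown element of $E\cap C$ can always be
identified by asking, adaptively, for the values of at most $d-1$
affine functions.

\begin{lemma}\label{basic}
Let $C$ have dimension $d\ge 1$, let $W$ be its space of
translations, and let $E\subseteq C$.
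\begin{enumerate}
\item If $E$ has a subset which is thick in $C$, or if
$|E|>2^{d-1}$, then $E$ is thick in $C$.
\item If $E$ is thick in $C$ and $H\ne\{0\}$ is a subspace of $W$,
then $E$ is thick in some coset of $H$ in $C$.
\item If $E$ is thick in $C$, then every element of $W$ is a
difference of two elements of $E$.
\item If $E$ is thick in $C$ and $\pi : D\rightarrow C$ is a
surjective affine map of finite affine spaces, then $\pi^{-1}(E)$ is
thick in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $d$. For the second assertion, observe that a
strict majority in $C$ is a strict majority in some half of any cut.

(2) If $H=W$ there is nothing to prove. Otherwise $d\ge 2$. Cut $C$
parallel to a hyperplane of $W$ containing $H$, pass to a half in
which $E$ is thick, and use induction.

(3) Apply (2) to the subspaces of dimension $1$.

(4) If $d=1$ then $\pi^{-1}(E)=D$. Suppose $d\ge 2$ and use
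induction on $\dim D$. A cut of $D$ may be the preimage of a cut of
$C$. In that case choose a half $C'$ of the latter in which $E$ is
thick, and apply the induction hypothesis to
$\pi^{-1}(C')\rightarrow C'$. For any other cut of $D$, each half
maps onto $C$, and the induction hypothesis applies to either half.
\end{proof}

Fix $s\ge 1$. For $I\subseteq\{1,\dots,s\}$ put
$$V_I:=\{e\in\F_2^s \mid e_i=0 \text{ for all } i\notin I\}.$$
A set $E\subseteq\F_2^s$ is \textit{admissible} if it is thick in
$V_I$ for every non-empty $I$. Taking $|I|=1$ shows that an
admissible set contains $0$ and the unit vectors
$\epsilon_1,\dots,\epsilon_s$.

\begin{ex}\label{half}
The set $\{e \mid e_1=0\}\cup\{\epsilon_1\}$ has $2^{s-1}+1$
elements and contains more than half of each $V_I$. By Lemma
\ref{basic} (1) it is admissible.
\end{ex}

\begin{ex}\label{ball}
The \textit{weight} of a vector is its number of non-zero entries.
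The set of vectors of weight $\le k$ is admissible if and only if
$s\le 2k$. Indeed, it contains more than half of $V_I$ when
$|I|\le 2k$. When $|I|=2k+1$, the vector $\sum_{i\in I}\epsilon_i$
is not a difference of two of its elements, so Lemma \ref{basic} (3)
applies.
\end{ex}

\section{Sufficient Sets of Products}

For the basic notions of real algebra we refer to \cite{M} and
\cite{PD}. Let $A$ be a finitely generated commutative $\R$-algebra
and let $g=(g_1,\dots,g_s)\in A^s$. We write $\K_g$ for the set of
$\R$-algebra homomorphisms $A\rightarrow\R$ which are non-negative
on each $g_i$. For $A=\R[x_1,\dots,x_n]$ this is the subset of
$\R^n$ defined by $g_1\ge 0,\dots,g_s\ge 0$. For $e\in\F_2^s$, let
$g^e$ be the product of those $g_i$ with $e_i=1$, so $g^0=1$. For
$E\subseteq\F_2^s$ with $0\in E$, put
$$M_E(g):=\Bigl\{\,\sum_{e\in E}\sigma_e g^e \Bigm|
\text{each $\sigma_e$ is a sum of squares in } A\Bigr\}.$$
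This is a \textit{quadratic module}: it contains $1$ and is closed
under addition and under multiplication by squares. For $E=\F_2^s$
it is the preordering generated by the $g_i$.

The use of quadratic forms to study such modules goes back to Jacobi
and Prestel \cite{JP}. Let $F$ be a field of characteristic $0$. A
form $\langle a_1,\dots,a_r\rangle$ with $a_i\in F^*$ is
\textit{weakly isotropic} if there is a relation
$\sum_{i,j}a_iy_{ij}^2=0$ with the $y_{ij}\in F$ not all zero.
Otherwise it is \textit{strongly anisotropic}; this includes the
empty form. These properties are unchanged if the form is scaled or
its entries are multiplied by non-zero squares.

A valuation $v : F^*\rightarrow\Gamma$, with value group $\Gamma$,
is \textit{real} if its residue field $F_v$ is formally real. To
obtain the \textit{residue forms} of $\langle a_1,\dots,a_r\rangle$,
one groups the $a_i$ according to the class of $v(a_i)$ in
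$\Gamma/2\Gamma$. Each group is divided by one of its members, the
entries are made into units by multiplying them by squares, and
residues are taken. We need the following local-global principle.

\begin{theorem}\label{BP}
Let $\varphi$ be a form over a formally real field $F$. Suppose that
$\varphi$ is indefinite at every ordering of $F$ and that, for every
non-trivial real valuation $v$ of $F$, some residue form of
$\varphi$ is weakly isotropic over $F_v$. Then $\varphi$ is weakly
isotropic.
\end{theorem}

Theorem \ref{BP} is due to Br\"ocker \cite{B1} and Prestel \cite{P};
see also \cite[Chapter 8]{M}. We also use the Baer--Krull Theorem
\cite{PD}, in the following form. If $t_1,\dots,t_k\in F^*$ have
linearly independent values in $\Gamma/2\Gamma$, then every ordering
of $F_v$ lifts to an ordering of $F$ in which the $t_i$ are positive
and each unit has the sign of its residue. The valuation ring is
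convex for such an ordering.

Let $W$ be a non-zero finite dimensional $\F_2$-vector space. We
call a homomorphism $\alpha : W\rightarrow F^*/F^{*2}$
\textit{infeasible} if no ordering of $F$ makes all the $\alpha(w)$
positive. For $E\subseteq W$, let $\varphi(\alpha,E)$ be the form
having one entry $\alpha(e)$ for each $e\in E$.

\begin{prop}\label{field}
Let $F$ be a formally real field of finite transcendence degree over
$\R$. If $\alpha : W\rightarrow F^*/F^{*2}$ is infeasible and
$E\subseteq W$ is thick in $W$, then $\varphi(\alpha,E)$ is weakly
isotropic.
\end{prop}

When $|E|>\frac12|W|$ this is the familiar fact that a subform of a
weakly isotropic Pfister form, of more than half its dimension, is
weakly isotropic. That fact underlies the bound $2^{s-1}+1$ in
\cite{JP}.

\begin{proof}
We check the hypotheses of Theorem \ref{BP}, using induction on the
transcendence degree. At any ordering some $\alpha(w)$ is negative.
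By Lemma \ref{basic} (3), $w=e+e'$ with $e,e'\in E$. So $\alpha(e)$
and $\alpha(e')$ have opposite signs and the form is indefinite.

Let $v$ be a non-trivial real valuation of $F$. Its valuation ring
is convex for some ordering, hence contains $\R$. So $F_v$ is an
extension of $\R$ of smaller transcendence degree than $F$. (If
$F=\R$ there is no such $v$, which starts the induction.) Let $H$ be
the kernel of the map $W\rightarrow\Gamma/2\Gamma$ induced by
$\alpha$ and $v$. For $h\in H$ the class $\alpha(h)$ contains a
unit, unique up to squares of units. Taking residues gives a
homomorphism $\alpha_v : H\rightarrow F_v^*/F_v^{*2}$.

Suppose some ordering of $F_v$ makes all the $\alpha_v(h)$ positive.
Let $w_1,\dots,w_k$ be a basis of a complement of $H$ in $W$. The
values of the $\alpha(w_i)$ are independent in $\Gamma/2\Gamma$. By
the Baer--Krull Theorem, some ordering of $F$ makes the
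$\alpha(w_i)$ and all the $\alpha(h)$, $h\in H$, positive. This
contradicts the infeasibility of $\alpha$. Since $F_v$ has an
ordering, we conclude that $H\ne\{0\}$ and that $\alpha_v$ is
infeasible.

By Lemma \ref{basic} (2), $E$ is thick in some coset $w+H$, so
$E':=(E+w)\cap H$ is thick in $H$. The entries indexed by
$E\cap(w+H)$ give one of the residue forms of $\varphi(\alpha,E)$.
Up to scaling this residue form is $\varphi(\alpha_v,E')$, which is
weakly isotropic by induction.
\end{proof}

\begin{theorem}\label{stengle}
Let $E\subseteq\F_2^s$ be admissible and let $g\in A^s$.
\begin{enumerate}
\item If $\K_g=\emptyset$ then $-1\in M_E(g)$.
\item If $f\in A$ and $f>0$ on $\K_g$, then $pf=1+q$ for some
$p,q\in M_E(g)$.
\end{enumerate}
\end{theorem}

For $E=\F_2^s$ this is the Positivstellensatz of Krivine \cite{K}
and Stengle \cite{St}.

\begin{proof}
(1) Suppose $-1\notin M_E(g)$. Choose a quadratic module
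$Q\supseteq M_E(g)$ maximal subject to $-1\notin Q$. Then $Q$ is a
semiordering; in particular $\mathfrak{p}:=Q\cap -Q$ is a prime
ideal; see \cite{J} or \cite[Section 5.3]{M}. Let $F$ be the field
of fractions of $A/\mathfrak{p}$ and let
$I:=\{i \mid g_i\notin\mathfrak{p}\}$.

The form over $F$ with entries $g^e+\mathfrak{p}$, $e\in E\cap V_I$,
is strongly anisotropic. Indeed, clearing denominators in a relation
gives $\sum_{e,j}g^ey_{ej}^2\in\mathfrak{p}$ with $y_{ej}\in A$. All
the terms lie in $Q$ and their sum lies in $-Q$, so each term lies
in $\mathfrak{p}$. As $g^e\notin\mathfrak{p}$, each $y_{ej}$ lies in
$\mathfrak{p}$.

Since $0\in E$, it follows that $F$ is formally real. Moreover $F$
has an ordering in which $g_i+\mathfrak{p}>0$ for all $i\in I$. This
is trivial if $I=\emptyset$, and otherwise follows from Proposition
\ref{field} with $W=V_I$. The remaining $g_i$ vanish in $F$. By
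Tarski's Transfer Principle, $\K_g\ne\emptyset$.

(2) Let $B:=A[Y]/(Y^2+f)=A\oplus Ay$, where $y^2=-f$. No
homomorphism $B\rightarrow\R$ is non-negative on all the $g_i$.
Applying (1) to $B$ gives
$$-1=\sum_{e\in E}\sum_j(a_{ej}+b_{ej}y)^2g^e,\qquad
a_{ej},b_{ej}\in A.$$
Comparing components in $A$ yields $-1=q-fp$, where
$q=\sum a_{ej}^2g^e$ and $p=\sum b_{ej}^2g^e$.
\end{proof}

To remove the denominator $p$ we use an estimate of Schm\"udgen
\cite{S1}. For quadratic modules, with $p$ a sum of squares, it
appears in the proof of \cite[Lemma 2.9]{CMN}. The point here is
that $p$ need only lie in the module.

\begin{lemma}\label{growth}
Let $M$ be a quadratic module of $A$, let $r\in A$ be a sum of
squares and let $\ell>0$ be real. If $(\ell-r)p=1+q$ with
$p,q\in M$, then $\ell^{i+1}p-r^i\in M$ for all $i\ge 1$.
\end{lemma}

\begin{proof}
From $(\ell^{i+1}-r^{i+1})p=\sum_{j=0}^i\ell^{i-j}r^j(1+q)$ we get
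$$\ell^{i+1}p-r^i=r^{i+1}p+r^iq+\sum_{j=0}^{i-1}\ell^{i-j}r^j(1+q).$$
Each term on the right is a sum of squares times an element of $M$.
\end{proof}

\begin{theorem}\label{compact}
Let $E\subseteq\F_2^s$ be admissible, let
$g\in\R[x_1,\dots,x_n]^s$, and suppose $\K_g$ is compact. Then every
polynomial which is strictly positive on $\K_g$ belongs to $M_E(g)$.
\end{theorem}

For $E=\F_2^s$ this is Schm\"udgen's theorem \cite{S1}; an algebraic
proof was given by Berr and W\"ormann \cite{BW}. Jacobi and Prestel
proved it for the first $2^{s-1}+1$ products in the list
$1,g_1,\dots,g_s,g_1g_2,\dots$; see \cite{JP} or
\cite[Chapter 6]{PD}.

\begin{proof}
Put $M:=M_E(g)$ and $r:=\sum x_j^2$, and choose $\ell>0$ with
$r<\ell$ on $\K_g$. By Theorem \ref{stengle} and Lemma \ref{growth}
there is a polynomial $p$ with $\ell^{i+1}p-r^i\in M$ for all
$i\ge 1$.

If $\mu$ is a monomial of degree $k$, then $r^k-\mu^2$ is a sum of
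squares, hence so is $1+r^k\pm 2\mu=(r^k-\mu^2)+(1\pm\mu)^2$. It
follows that $P(r)-p$ is a sum of squares for some $P\in\R[Y]$. Fix
an even $i\ge 2$ with $i>\deg P$. Then $\ell^{i+1}P(r)-r^i\in M$.
For large real $\rho$ the polynomial $\rho-Y+Y^i-\ell^{i+1}P(Y)$ is
non-negative on $\R$, so it is a sum of squares in $\R[Y]$.
Substituting $Y=r$ and adding, we obtain $\rho-r\in M$.

By Putinar's theorem \cite{Pu} \cite{J}, a finitely generated
quadratic module containing $\rho-r$ contains every polynomial which
is strictly positive on the set where its generators are
non-negative. For $M$ this set is $\K_g$, because $E$ contains the
unit vectors.
\end{proof}

The same estimate applies to bounded elements when $\K_g$ is not
compact. Below, the bar denotes closure in the finest locally convex
topology. Thus $\overline{M}$ consists of the $f\in A$ such that
$L(f)\ge 0$ for every linear functional $L$ which is non-negative on
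$M$.

\begin{cor}\label{fibre}
Let $E$ be admissible, $g\in A^s$ and $M=M_E(g)$. Let $a\le b$ be
real and suppose $f\in A$ satisfies $a\le f\le b$ on $\K_g$. Then
$$\overline{M}=\bigcap_{a\le\lambda\le b}\overline{M+(f-\lambda)A}.$$
\end{cor}

For $E=\F_2^s$ this is the fibre theorem of \cite{S2}.

\begin{proof}
By \cite[Theorem 2.8 (2)]{CMN} or \cite[Theorem 4.4.1]{M}, the
formula holds for any finitely generated quadratic module $M$ of $A$
such that $b-f,f-a\in\overline{M}$. Shifting $f$ by a constant, we
may assume $a=-b$. Let $L$ be non-negative on $M$. We must show
$|L(f)|\le bL(1)$. By the Cauchy--Schwarz inequality $L(1)=0$
implies $L=0$, so we may assume $L(1)=1$. Let $\ell>b$. Theorem
\ref{stengle} and Lemma \ref{growth}, applied to $\ell^2-f^2$, give
$p\in A$ with $\ell^{2i+2}p-f^{2i}\in M$ for all $i\ge 1$. Repeated
use of the Cauchy--Schwarz inequality now yields
$$|L(f)|^{2^k}\le L(f^{2^k})\le\ell^{2^k+2}L(p)$$
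for all $k\ge 1$. Hence $|L(f)|\le\ell$, and we let $\ell$ tend to
$b$.
\end{proof}

\section{Necessary Sets of Products}

An elementary example already shows that exponentially many products
can be needed.

\begin{ex}
Let $s\ge 2$, $g_i=x_i$ for $i<s$, and $g_s=-\prod_{i<s}(1+x_i)$, so
$\K_g=\emptyset$. Suppose $0\in E$ and $-1\in M_E(g)$. Then
$\sum_{e\in E}\sigma_eg^e=0$ with sums of squares $\sigma_e$ and
$\sigma_0\ne 0$. Given $J\subseteq\{1,\dots,s-1\}$, order the
monomials totally, compatibly with multiplication, so that $x_i>1$
exactly when $i\in J$. The leading term of $g_s$ is
$-\prod_{i\in J}x_i$, and that of a non-zero $\sigma_e$ is a
positive multiple of the square of a monomial. The largest monomial
occurring in any $\sigma_eg^e$ must occur with both signs. Hence
there are $e,e'\in E$ with $e_s=0$, $e'_s=1$ and
$e+e'=\epsilon_s+\sum_{i\in J}\epsilon_i$. Letting $J$ vary gives
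$|E|^2/4\ge 2^{s-1}$, that is, $|E|\ge 2^{(s+1)/2}$.
\end{ex}

To reach the order $2^s$ one has to use different valuations for the
two halves of a cut. The next proof does this by following the
recursion in the definition of thickness. Its two steps are explicit
versions of the direct sum and group extension constructions by
which Br\"ocker \cite{B2} and Craven \cite{C} realize finite spaces
of orderings.

\begin{prop}\label{converse}
Let $W$ be an $\F_2$-vector space of dimension $d\ge 1$ and let
$F=\R(x_1,\dots,x_{2d-2})$. If $E\subseteq W$ is not thick in $W$,
there is an infeasible $\alpha : W\rightarrow F^*/F^{*2}$ such that
$\varphi(\alpha,E)$ is strongly anisotropic.
\end{prop}

\begin{proof}
If $d=1$ then $F=\R$ and $|E|\le 1$, and we send the non-zero
element of $W$ to $-1$.

Let $d\ge 2$. There is a cut $W=H\cup(w+H)$, with $H$ a linear
hyperplane, such that neither $E_0:=E\cap H$ nor $E_1:=(E+w)\cap H$
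is thick in $H$. Put $k:=\R(x_1,\dots,x_{2d-4})$, $z:=x_{2d-3}$ and
$t:=x_{2d-2}$. By induction there are infeasible
$\alpha_0,\alpha_1 : H\rightarrow k^*/k^{*2}$ such that
$\varphi(\alpha_0,E_0)$ and $\varphi(\alpha_1,E_1)$ are strongly
anisotropic. Fix a basis $h_1,\dots,h_{d-1}$ of $H$ and
representatives $a_j,b_j\in k^*$ of $\alpha_0(h_j),\alpha_1(h_j)$.
Put $\lambda:=2+\sum_j(a_j^2+b_j^2)$ and
$$p_j:=(1-z)^2a_j+z^2b_j-\lambda z^2(1-z)^2\in k[z].$$
Then $p_j(0)=a_j$ and $p_j(1)=b_j$. Define
$\beta : H\rightarrow k(z)^*/k(z)^{*2}$ by sending $h_j$ to the
class of $p_j$.

\smallskip
Claim 1: $\beta$ is infeasible. Suppose all the $p_j$ are positive
at some ordering of $k(z)$. Since $\alpha_0$ and $\alpha_1$ are
infeasible, there are $i,j$ with $a_i<0$ and $b_j<0$. From $p_i>0$
we get $\lambda(1-z)^2<b_i$, and from $p_j>0$ we get
$\lambda z^2<a_j$. Therefore
$$\tfrac12\lambda\le\lambda\bigl(z^2+(1-z)^2\bigr)<a_j+b_i
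\le 1+\tfrac12(a_j^2+b_i^2)\le\tfrac12\lambda,$$
a contradiction.

\smallskip
Claim 2: $\psi_0:=\varphi(\beta,E_0)$ and
$\psi_1:=\varphi(\beta,E_1)$ are strongly anisotropic over $k(z)$.
We may take their entries to be products of the $p_j$. In a
non-trivial relation for $\psi_0$ we may assume that the elements
being squared lie in $k[z]$ and are not all divisible by $z$.
Setting $z=0$ then gives a non-trivial relation for
$\varphi(\alpha_0,E_0)$, which is impossible. For $\psi_1$ argue in
the same way at $z=1$.

\smallskip
Now $F=k(z,t)$. Let $\alpha$ be induced by $\beta$ on $H$, and let
$\alpha(w)$ be the class of $t$. By Claim 1, $\alpha$ is infeasible.
We have $\varphi(\alpha,E)=\psi_0\perp t\psi_1$. Consider a relation
for this form in which the elements being squared lie in $k(z)[t]$.
By Claim 2, the part coming from $\psi_0$ is a non-zero polynomial
of even degree in $t$ unless all the elements squared in it are
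zero. The same holds for the part coming from $t\psi_1$, with odd
degree. So the relation is trivial.
\end{proof}

\begin{lemma}\label{empty}
If $E\subseteq\F_2^s$ contains $0$ and is not admissible, there is
$g\in\R[x_1,\dots,x_{2s-1}]^s$ with $\K_g=\emptyset$ and
$-1\notin M_E(g)$.
\end{lemma}

\begin{proof}
Choose $I\ne\emptyset$ such that $E$ is not thick in $V_I$, and put
$d:=|I|$. Take $F$ and $\alpha$ from Proposition \ref{converse},
applied to $E\cap V_I$. For $i\in I$, represent $\alpha(\epsilon_i)$
by a non-zero polynomial $a_i\in\R[x_1,\dots,x_{2d-2}]$. There is no
real point at which all the $a_i$ are strictly positive, since they
would then be positive in an ordering of $F$ centered at that point.
Put $h:=1-x_{2s-1}\prod_{i\in I}a_i$ and
$$g_i:=a_i-(1+a_i^2)h^2 \quad (i\in I),\qquad
g_i:=0\quad (i\notin I).$$
At a point of $\K_g$ all the $a_i$ would be non-negative, so one of
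them would vanish. For that $i$ we would have $h=1$ and $g_i=-1$.
Thus $\K_g=\emptyset$.

Map $\R[x_1,\dots,x_{2s-1}]$ to $F$ by fixing $x_1,\dots,x_{2d-2}$,
sending $x_{2s-1}$ to $1/\prod_{i\in I}a_i$, and sending any other
variables to $0$. Then $g_i\mapsto a_i$ for $i\in I$. Since
$0\in E$, a representation of $-1$ in $M_E(g)$ would map to a
non-trivial relation for $\varphi(\alpha,E\cap V_I)$.
\end{proof}

\begin{theorem}\label{main}
For $E\subseteq\F_2^s$ with $0\in E$, the following conditions are
equivalent. In {\rm (2)--(4)}, $n$ is arbitrary, $g$ ranges over
$\R[x_1,\dots,x_n]^s$ and $f$ ranges over $\R[x_1,\dots,x_n]$.
\begin{enumerate}
\item $E$ is admissible.
\item Whenever $f>0$ on $\K_g$, there are $p,q\in M_E(g)$ with
$pf=1+q$.
\item Whenever $\K_g$ is compact and $f>0$ on $\K_g$, one has
$f\in M_E(g)$.
\item Whenever $\K_g=\emptyset$, one has $-1\in M_E(g)$.
\end{enumerate}
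\end{theorem}

\begin{proof}
By Theorems \ref{stengle} and \ref{compact}, (1) implies (2) and
(3). Each of these implies (4), on taking $f=-1$. Lemma \ref{empty}
shows that (4) implies (1).
\end{proof}

For instance, by Example \ref{ball}, the products of at most $k$
generators always suffice if and only if $s\le 2k$. For $k=1$ this
is the result of \cite{JP} that no proper products are needed for
two generators, while they may be needed for three.

The necessity of admissibility does not depend on allowing $\K_g$ to
be empty, or on choosing $E$ before $g$ and $f$:

\begin{theorem}\label{universal}
For each $s\ge 1$ there are $g\in\R[x_1,\dots,x_{2s}]^s$ and a
polynomial $f$ of degree one such that $\K_g$ is compact with
non-empty interior, $f>0$ on $\K_g$, and, for all
$E\subseteq\F_2^s$ containing $0$,
$$f\in M_E(g)\iff E \text{ is admissible}.$$
\end{theorem}

\begin{proof}
Write $x=(x_1,\dots,x_{2s-1})$ and $z=x_{2s}$. Let $E_1,\dots,E_r$
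be the non-admissible sets containing $0$, and let $g^{(k)}$ be the
system given by Lemma \ref{empty} for $E_k$. Put
$g_i^{(0)}:=1-\|x\|^2$ for all $i$. By Lagrange interpolation there
is $G\in\R[x,z]^s$ with $G(x,k)=g^{(k)}(x)$ for $k=0,\dots,r$. Let
$$h:=\prod_{k=0}^r(z-k),\qquad
U:=\{(x,z) \mid \|x\|^2<2,\ |z|<\tfrac12\}.$$
The polynomial $h$ has no zero on the closed semialgebraic set
$\K_G\setminus U$. A continuous semialgebraic function on a closed
semialgebraic set has polynomial growth
\cite[Proposition 2.6.2]{BCR}. Applying this to $G_1/h^2$, we find
an everywhere positive polynomial $\lambda$ with $\lambda h^2>G_1$
on $\K_G\setminus U$.

Put $g_1:=G_1-\lambda h^2$ and $g_i:=G_i$ for $i\ge 2$. Then
$\K_g\subseteq\K_G\cap U$. So $\K_g$ is compact and $f:=1-2z$ is
strictly positive on it. Each $g_i$ equals $1$ at the origin, so the
interior of $\K_g$ is non-empty. If $E$ is admissible then
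$f\in M_E(g)$, by Theorem \ref{compact}. If $f\in M_{E_k}(g)$ for
some $k\ge 1$, then setting $z=k$ gives
$1-2k\in M_{E_k}(g^{(k)})$. This contradicts the choice of
$g^{(k)}$.
\end{proof}

Note: The same substitution shows that, for these $g$ and $f$, no
identity $pf=1+q$ with $p,q\in M_E(g)$ exists unless $E$ is
admissible.

\section{The Number of Products}

Let $N(s)$ be the least size of an admissible subset of $\F_2^s$. By
Theorem \ref{main} this is the least number of products, counting
the empty product, with which either Positivstellensatz holds. By
Theorem \ref{universal} the worst-case number is the same if the
products may be chosen to suit $g$ and $f$.

\begin{theorem}\label{count}\
\begin{enumerate}
\item $N(s)=2^{s-1}+1$ for $s\le 6$, and $N(s)\le 2^{s-1}$ for
$s\ge 7$.
\item The sequence $N(s)/2^s$ is non-increasing. Its limit $c$ is a
computable real number, and
$$\tfrac38<c\le\tfrac{507}{1024}<\tfrac12.$$
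\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Let $m(d)$ be the least
size of a thick subset of $\F_2^d$. Then $m(s)\le N(s)$, and
$m(d+1)\le 2m(d)$ by Lemma \ref{basic} (4). For a real function $h$
on $\F_2^d$ put $\widehat{h}(u):=\sum_x(-1)^{u\cdot x}h(x)$, and
write $\widehat{E}$ for the transform of the characteristic function
of $E\subseteq\F_2^d$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{u\ne 0}\widehat{E}(u)^2=|E|\,(2^d-|E|).
\end{equation}
The cuts of $\F_2^d$ correspond to the vectors $u\ne 0$, and the two
halves contain $\frac12(|E|\pm\widehat{E}(u))$ points of $E$. So if
$d\ge 2$ and $E$ is thick, then
\begin{equation}\label{bias}
|\widehat{E}(u)|\ge 2m(d-1)-|E|\quad\text{for all } u\ne 0.
\end{equation}

\begin{lemma}\label{six}
If $2\le d\le 6$, $E\subseteq\F_2^d$ and $|E|=2^{d-1}$, then
$\widehat{E}(u)=0$ for some $u\ne 0$.
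\end{lemma}

This is due to Carlet and Mesnager \cite{CM}, who relied in part on
a computer; a proof by hand is given in the appendix. They showed
that the statement is false for $d\ge 10$, and Lou and Wang later
did so for $d=7,8,9$; see \cite{CMB} for an account. We need a
counterexample for $d=7$ with the additional property of being a
strict majority in every proper coordinate subspace.

\begin{ex}\label{seven}
Say that a vector in $\F_2^7=\F_2^3\times\F_2^4$ has \textit{type}
$(i,j)$ if its two components have weights $i$ and $j$. The type of
$I\subseteq\{1,\dots,7\}$ is that of its characteristic vector. Let
$E$ consist of the vectors of type $(i,j)$ with $j\in J_i$, where
$$J_0=\{0,1,2,3,4\},\quad J_1=\{0,1,4\},\quad J_2=\{0,1\},\quad
J_3=\{0,1,2,3\}.$$
For $I$ and $u$ of type $(k,l)$, the numbers $|E\cap V_I|$ and
$\widehat{E}(u)$ are the sums of the coefficients of the monomials
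$X^iY^j$, $j\in J_i$, in
$$(1+X)^k(1+Y)^l\quad\text{and}\quad
(1-X)^k(1+X)^{3-k}(1-Y)^l(1+Y)^{4-l}$$
respectively. Here are the values, with $|E\cap V_I|$ on the left
and $\widehat{E}(u)$ on the right:
$$
\begin{array}{c|rrrrr}
k\backslash l&0&1&2&3&4\\ \hline
0&1&2&4&8&16\\
1&2&4&7&12&22\\
2&4&8&13&20&33\\
3&8&16&26&40&64
\end{array}
\qquad
\begin{array}{c|rrrrr}
k\backslash l&0&1&2&3&4\\ \hline
0&64&16&8&-8&-16\\
1&2&-2&2&-2&2\\
2&20&-4&-4&4&4\\
3&-2&2&-2&2&-2
\end{array}
$$
The left table shows that $|E|=64$ and that $E$ contains more than
half of each $V_I$ with $|I|\le 6$. The right table has no zero, so
every cut of $\F_2^7$ has a half containing more than $32$ points of
$E$. By Lemma \ref{basic} (1), $E$ is thick in that half. Hence $E$
is admissible and $N(7)\le 64$.
\end{ex}

\begin{prop}\label{constant}
We have $m(d)=2^{d-1}+1$ for $d\le 6$. The limit
$c_0:=\lim m(d)/2^d$ satisfies $\frac38<c_0\le\frac{507}{1024}$, and
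for all $d\ge 1$,
\begin{equation}\label{error}
0\le\frac{m(d)}{2^d}-c_0\le\frac{1+2^{-1/2}}{\sqrt{2^{d+1}-1}}.
\end{equation}
\end{prop}

\begin{proof}
Clearly $m(1)=2$ and $m(d)\le 2^{d-1}+1$. Let $2\le d\le 6$ and
assume $m(d-1)=2^{d-2}+1$. A thick set of size at most $2^{d-1}$
could be enlarged to one of size exactly $2^{d-1}$. By (\ref{bias})
this set would contradict Lemma \ref{six}. The first assertion
follows by induction.

The sequence $m(d)/2^d$ is non-increasing, so $c_0$ exists. For
$k\ge 2$, apply (\ref{parseval}) and (\ref{bias}) to a thick subset
of $\F_2^k$ of size $m(k)$. This gives
$(2^k-1)(2m(k-1)-m(k))^2\le 4^{k-1}$, that is,
$$\frac{m(k-1)}{2^{k-1}}-\frac{m(k)}{2^k}\le\frac{1}{2\sqrt{2^k-1}}.$$
The right side decreases by a factor of at least $\sqrt2$ when $k$
increases by $1$. Summing over $k>d$ proves (\ref{error}).

Next, if $\F_2^d$ has a thick subset of size $\nu$ and
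$0\le\delta\le 2m(d-1)-\nu$, then (\ref{parseval}) and (\ref{bias})
give $(2^d-1)\delta^2\le\nu(2^d-\nu)$. This inequality fails in each
row of the following table. The first row uses $m(6)=33$, and each
later row uses the conclusion of the preceding one.
$$
\begin{array}{r|r|r|r|r|l}
d&\nu&\delta&(2^d-1)\delta^2&\nu(2^d-\nu)&\text{conclusion}\\ \hline
7&60&6&4572&4080&m(7)\ge 61\\
8&114&8&16320&16188&m(8)\ge 115\\
9&218&12&73584&64092&m(9)\ge 219\\
10&422&16&261888&254044&m(10)\ge 423
\end{array}
$$
For $d=10$ the right side of (\ref{error}) is less than $0.038$.
Hence $c_0>\frac{423}{1024}-0.038>\frac38$.

For the upper bound we use the standard bent function \cite{R}
$q(x)=x_1x_2+x_3x_4+\dots+x_9x_{10}$ on $\F_2^{10}$. The sum
$\sum_x(-1)^{q(x)+u\cdot x}$ is a product of five factors $\pm2$,
all positive when $u=0$. So $E_0:=q^{-1}(1)$ has $496$ elements and
$\widehat{E_0}(u)=\pm16$ for $u\ne 0$. Thus each of the $1023$ cuts
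has a half $C_u$ consisting of $256$ points of $E_0$ and $256$ of
the $528$ points outside $E_0$. Choose $11$ points outside $E_0$
independently and uniformly. The expected number of halves $C_u$
containing none of them is $1023\,(17/33)^{11}<0.7$. So by adding at
most $11$ points to $E_0$ we can obtain a strict majority in every
$C_u$. The resulting set is thick. Therefore $m(10)\le 507$ and
$c_0\le\frac{507}{1024}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
If $E\subseteq\F_2^s$ is admissible, so is $E\times\F_2$. This is
clear for the $V_I$ with $s+1\notin I$ or $I=\{s+1\}$, and follows
from Lemma \ref{basic} (4) for the others. Hence $N(s+1)\le 2N(s)$.
Assertion (1) now follows from Proposition \ref{constant} and
Examples \ref{half} and \ref{seven}.

For (2) it remains to show $c=c_0$; computability then follows from
(\ref{error}), as each $m(d)$ is found by a finite search. Clearly
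$c\ge c_0$. Fix $d$ and a thick set $E_0\subseteq\F_2^d$ of size
$m(d)$. For $s\ge d$, partition $\{1,\dots,s\}$ into $d$ blocks,
each of size at least $\lfloor s/d\rfloor$. Let
$\pi : \F_2^s\rightarrow\F_2^d$ add up the coordinates in each
block. Let $E$ consist of $\pi^{-1}(E_0)$ together with all vectors
which vanish identically on some block. If $I$ misses a block, then
$V_I\subseteq E$. Otherwise $\pi$ maps $V_I$ onto $\F_2^d$, and $E$
is thick in $V_I$ by Lemma \ref{basic} (1) and (4). So $E$ is
admissible, and
$$\frac{N(s)}{2^s}\le\frac{m(d)}{2^d}+d\,2^{-\lfloor s/d\rfloor}.$$
Letting first $s$ and then $d$ tend to infinity gives $c\le c_0$.
\end{proof}

We do not know a closed formula for $c$, or for $N(s)$ when
$s\ge 7$. Note also that $N(s)$ is the answer for any number
$n\ge 2s$ of variables. We have not considered the case where $n$ is
small compared with $s$.

\section{Appendix}

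We prove Lemma \ref{six}. Suppose $2\le d\le 6$, $|E|=2^{d-1}$ and
$\widehat{E}(u)\ne 0$ for all $u$. The numbers $\widehat{E}(u)$ are
even, and by (\ref{parseval}) their squares, for $u\ne 0$, add up to
$4^{d-1}$. This is impossible for $d=2$. For $d\ge 3$ put
$a:=\sum_{x\in E}x$. Since
$$\widehat{E}(u)=2^{d-1}-2\,|\{x\in E \mid u\cdot x=1\}|,$$
the number $\widehat{E}(u)$ is divisible by $4$ whenever
$u\cdot a=0$. Hence $4^{d-1}\ge 16(2^{d-1}-1)+4\cdot 2^{d-1}$, which
is false for $d=3,4,5$.

So $d=6$. If $a=0$, then $64$ is the sum of the squares of the $63$
non-zero integers $\frac14\widehat{E}(u)$, $u\ne 0$. But such a sum
is either $63$ or at least $66$. Thus $a\ne 0$, and after a linear
change of coordinates $a=\epsilon_6$. Define
$h : \F_2^5\rightarrow\{-1,0,1\}$ by
$$h(x):=|E\cap\{(x,0),(x,1)\}|-1.$$
Then $\widehat{h}(0)=0$, and $\widehat{h}(u)=\widehat{E}(u,0)$ for
$u\ne 0$. So $b:=\frac14\widehat{h}$ is integer valued and vanishes
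only at $0$. Let $t$ be the number of points at which $h\ne 0$. By
Parseval's identity, $\sum_u b(u)^2=2t$. The $32$ numbers
$\widehat{E}(u,1)^2$ are at least $4$, so (\ref{parseval}) gives
$1024\ge 32t+128$, that is, $t\le 28$.

For each subspace $U$ of $\F_2^5$ and each $x\in\F_2^5$ we have
\begin{equation}\label{poisson}
\sum_{u\in U}(-1)^{u\cdot x}b(u)
=2^{\dim U-2}\sum_{y\in x+U^{\perp}}h(y).
\end{equation}
In particular, the sum of $b$ over any coordinate subspace of
dimension $\ge 3$ is even. Modulo $2$, these sums are the
coefficients of the monomials of degree $\ge 3$ in the multilinear
polynomial representing $b \bmod 2$. So the set
$Z:=\{u \mid b(u) \text{ is even}\}$, which contains $0$, is the
support of a polynomial function of degree $\le 2$ on $\F_2^5$. A
non-empty support of this kind has even size at least $8$, and if
its size is $8$ it is an affine subspace. These are standard
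properties of Reed--Muller codes \cite[Chapter 13]{MS}. Now
$$56\ge 2t=\sum_u b(u)^2\ge(32-|Z|)+4(|Z|-1)=28+3|Z|.$$
It follows that $|Z|=8$, that $Z$ is a linear subspace, and that
$t\ge 26$. Moreover $b=\pm2$ on $Z\setminus\{0\}$, since a value of
modulus at least $4$ would raise the sum to at least $64$.

Take $U=Z$ in (\ref{poisson}). The left side is a sum of seven terms
$\pm2$, so the sum of $h$ over each coset of $Z^{\perp}$ is odd.
There are eight cosets, each with four elements, and each must
therefore contain a zero of $h$. This gives $t\le 24$, a
contradiction. \qed

\end{document}
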